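\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kly}{\mathcal{K}}
\newcommand{\sgrp}{\mathbb{S}}
\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\qint}[1]{(#1)_q}
\newcommand{\qfact}[1]{(#1)_q!}
\newcommand{\comaj}{\mathrm{comaj}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ds}[1]{\big\langle #1\big\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Euler's formula and the Klyachko--Macdonald identity]{A $q$-analogue of Euler's formula\\ and the Klyachko--Macdonald identity}
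\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Klyachko--Macdonald identity of Nadeau and Tewari writes the image of a Schubert polynomial in the $q$-Klyachko algebra as a sum over reduced words. We give a one-page proof by iterating a $q$-analogue of Euler's formula for homogeneous polynomials. That formula is checked on monomials by summing a geometric progression, and the only property of Schubert polynomials that we use is their divided difference recursion. We also obtain the following.
\begin{itemize}
\item The identity over any commutative ring, for any value of $q$.
\item Its extension to all finite root systems.
\item A direct proof that $q$-divided symmetrization extracts the top coefficient in the $q$-Klyachko algebra.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Klyachko \cite{Kly85} found that a Schubert class, once restricted from the flag variety to the permutahedral variety, becomes a sum over reduced words of products of divisor classes. An account of his proof is given in \cite[\S 8]{NT20}. A sum of the same shape appears in Macdonald's formula \cite[(6.11)]{Mac91} for the value of the Schubert polynomial $\schub{w}$ at $(1,1,\dots)$. Macdonald conjectured, and Fomin and Stanley \cite{FS94} proved, the refinement
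\begin{equation}\label{eq:qM}
\schub{w}(1,q,q^2,\dots)=\frac{1}{\qfact{\ell}}\sum_{\ba\in\Red(w)}q^{\comaj(\ba)}\qint{a_1}\cdots\qint{a_\ell}.
\end{equation}
Here $\ell$ is the length of $w$, the sum runs over its reduced words, and $\comaj(\ba)$ is the sum of the positions of the ascents of $\ba$.

Nadeau and Tewari \cite{NT21} showed that these results are consequences of a single identity. Let $\kk$ be a commutative ring and let $q\in\kk$. Their algebra $\kly_+$ is the commutative $\kk$-algebra with generators $u_1,u_2,\dots$ and relations
\begin{equation}\label{eq:relations}
(q+1)u_i^2=qu_iu_{i-1}+u_iu_{i+1}\qquad(i\geq1),
\end{equation}
where $u_0=0$. The purpose of this article is to derive their identity directly from \eqref{eq:relations}.

\subsection{Discussion of main results}

The identity is the following \cite[Theorem 1.4]{NT21}.

\begin{theorem}[$q$-Klyachko--Macdonald identity]\label{th:main}
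If $w\in\sgrp_n$ has length $\ell$, then in $\kly_+$ we have
\[
\qfact{\ell}\;\schub{w}(u_1,u_2-u_1,u_3-u_2,\dots)=\sum_{\ba\in\Red(w)}q^{\comaj(\ba)}u_{a_1}\cdots u_{a_\ell}.
\]
\end{theorem}

In \cite{NT21}, $\kk$ is a field of characteristic zero and $q$ is not a nontrivial root of unity, so that one can divide by $\qfact{\ell}$. We need neither assumption. The specialization $u_i\mapsto\qint{i}$ gives \eqref{eq:qM}. Setting $q=1$ and $u_i=0$ for $i\geq n$ gives Klyachko's formula in type $A$.

The proof in \cite[\S 7.1 and Appendix C]{NT21} follows the method of Fomin and Stanley. It begins with the product formula for Schubert polynomials in the nilCoxeter algebra, which is equivalent to the Billey--Jockusch--Stanley formula. A Yang--Baxter relation and two nested inductions turn this into an infinite product, whose coefficients are then extracted by \cite[Lemma 5.4]{FS94}. We know of no other proof of Theorem~\ref{th:main} for general $q$. Later work includes applications of the identity by Gaetz, Goldin and Knutson \cite{GGK24} and geometric models for the algebra by Liu \cite{Liu26}; see also the survey \cite{BGP25}. Among the special cases, \eqref{eq:qM} has a bijective proof by Billey, Holroyd and Young \cite{BHY19}, and its case $q=1$ has a short proof by Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW20}, who use the derivation $\sum_i\partial/\partial x_i$.

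Our proof uses none of these tools. We write polynomials in the variables $z_i=x_1+\cdots+x_i$, and we consider all the evaluations
\[
\theta_j:(z_1,z_2,\dots)\longmapsto(qu_1,\dots,qu_j,u_{j+1},u_{j+2},\dots),\qquad j\geq 0,
\]
although Theorem~\ref{th:main} concerns only $\theta_0$. The $i$th relation in \eqref{eq:relations} says exactly that $u_i\,\theta_i(s_iz_i)=u_i^2$. It follows that $f\mapsto u_i\,\theta_i(\partial_if)$ sends each monomial in the $z_k$ to a multiple of the same monomial in the $u_k$. Adding these multiples gives, for $f$ homogeneous of degree $\ell$,
\[
\qint{\ell}\,\theta_j(f)=\sum_{i>j}u_i\,\theta_i(\partial_if)+q^\ell\sum_{i\leq j}u_i\,\theta_i(\partial_if).
\]
Theorem~\ref{th:main} is this formula applied $\ell$ times. The factors on the left produce $\qfact{\ell}$, and the powers of $q$ on the right produce $\comaj$.

The closest precedent for the method is due to Nadeau, Spink and Tewari \cite{NST24a}. Motivated by Euler's formula, they recover the pipe dream expansion by iterating an identity $\sum_iY_i\partial_i=\mathrm{id}$, which they obtain from a chain of substitutions. The idea of comparing an evaluation with its rescaling by $q$ comes from \cite{FS94,NT21}, and keeping track of a final letter is a classical device in the study of the major index. What we add is the family $\theta_j$ and its compatibility with the relations \eqref{eq:relations}.

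The argument applies unchanged to any finite root system, with any ordering of the simple roots (Corollary~\ref{cor:types}). This shows how $q$ enters Klyachko's formula in general type, a point left open in \cite[\S 7]{NT21}.

As an application, we reprove the link with $q$-divided symmetrization \cite[Theorem 1.1]{NT21}, whose definition is recalled in \S\ref{sec:qDS}. Let $\kly_n$ be the quotient of $\kly_+$ by the $u_i$ with $i\geq n$.

\begin{theorem}\label{th:top}
Let $\kk$ be a field of characteristic zero in which $q$ is not a nontrivial root of unity, and let $n\geq2$. The degree $n-1$ component of $\kly_n$ has the single element $u_1\cdots u_{n-1}$ as a basis. For $f\in\kk[x_1,\dots,x_n]$ of degree $n-1$, the coefficient $\Top_n(f)$ of this element in $f(u_1,u_2-u_1,\dots,-u_{n-1})$ satisfies
\[
\ds{f}_n^q=\qfact{n-1}\,\Top_n(f).
\]
\end{theorem}

\noindent\textbf{Outline of the article:}
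After fixing conventions in \S\ref{sec:notation}, we give the complete proof of Theorem~\ref{th:main} in \S\ref{sec:proof}. Other root systems are treated in \S\ref{sec:types}, and Theorem~\ref{th:top} in \S\ref{sec:qDS}. No result of \cite{NT21} is assumed.

\section{Notation}\label{sec:notation}

We write $\qint{m}=1+q+\cdots+q^{m-1}$ and $\qfact{m}=\qint{1}\cdots\qint{m}$, with $\qint{0}=0$ and $\qfact{0}=1$. For a finitely supported sequence $c=(c_1,c_2,\dots)$ of nonnegative integers, we set $z^c=\prod_iz_i^{c_i}$ and $u^c=\prod_iu_i^{c_i}$.

\subsection{Words}
For a word $\ba=a_1\cdots a_\ell$ with integer letters, let
\[
\comaj(\ba)=\sum_{\substack{1\leq k<\ell\\ a_k\leq a_{k+1}}}k.
\]
Adjacent letters of a reduced word are distinct, so on reduced words this is the usual statistic. We write $\ba j$ for the word $\ba$ followed by the letter $j$. When the letters of $\ba$ are positive, we set $u_\ba=u_{a_1}\cdots u_{a_\ell}$.

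\subsection{Divided differences and Schubert polynomials}
Let $\kk[\mathbf{x}]=\kk[x_1,x_2,\dots]$. For $i\geq1$, the transposition $s_i$ exchanges $x_i$ and $x_{i+1}$, and
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \partial_\ba=\partial_{a_1}\cdots\partial_{a_\ell}.
\]
A given polynomial is killed by all but finitely many $\partial_i$, so all sums below are finite.

The Schubert polynomial $\schub{w}$ has integer coefficients and is homogeneous of degree $\ell(w)$. One has $\schub{\mathrm{id}}=1$, and $\partial_i\schub{w}$ equals $\schub{ws_i}$ if $\ell(ws_i)<\ell(w)$ and $0$ otherwise \cite[Chapter IV]{Mac91}. Let $\Red(w)$ be the set of words $\ba$ of length $\ell=\ell(w)$ with $w=s_{a_1}\cdots s_{a_\ell}$. For any word $\ba$ of length $\ell$ with positive letters, the recursion gives
\begin{equation}\label{eq:duality}
\partial_\ba\schub{w}=\begin{cases}1&\text{if }\ba\in\Red(w),\\0&\text{otherwise.}\end{cases}
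\end{equation}

\section{The Klyachko--Macdonald identity}\label{sec:proof}

\subsection{A $q$-analogue of Euler's formula}

Let $z_i=x_1+\cdots+x_i$ and $z_0=0$, so that $\kk[\mathbf{x}]=\kk[z_1,z_2,\dots]$. The transposition $s_i$ fixes $z_k$ for $k\neq i$, and sends $z_i$ to
\[
z_i'=z_{i-1}-z_i+z_{i+1}.
\]
Since $z_i-z_i'=x_i-x_{i+1}$, we have
\begin{equation}\label{eq:dd}
\partial_iz^c=\Big(\prod_{k\neq i}z_k^{c_k}\Big)\sum_{m=0}^{c_i-1}z_i^m\,(z_i')^{c_i-1-m}.
\end{equation}

\begin{definition}\label{def:theta}
For $j\geq0$, let $\theta_j:\kk[\mathbf{x}]\to\kly_+$ be the $\kk$-algebra morphism with $\theta_j(z_i)=qu_i$ for $i\leq j$ and $\theta_j(z_i)=u_i$ for $i>j$.
\end{definition}

Thus $\theta_0(x_i)=u_i-u_{i-1}$. Moreover $\theta_i(z_i')=qu_{i-1}-qu_i+u_{i+1}$, so the relation \eqref{eq:relations} reads
\begin{equation}\label{eq:key}
u_i\,\theta_i(z_i')=u_i^2.
\end{equation}

\begin{lemma}\label{lem:monomial}
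Let $z^c$ be a monomial, and set $C_i=c_1+\cdots+c_i$ and $C_0=0$. For every $i\geq1$,
\[
u_i\,\theta_i(\partial_iz^c)=\Big(\sum_{C_{i-1}\leq m<C_i}q^m\Big)u^c.
\]
\end{lemma}

\begin{proof}
Apply $\theta_i$ to \eqref{eq:dd} and multiply by $u_i$. By \eqref{eq:key}, the factor $u_i$ lets us replace every $\theta_i(z_i')$ by $u_i$. The result is
\[
q^{C_{i-1}}\Big(\prod_{k\neq i}u_k^{c_k}\Big)\,u_i\sum_{m=0}^{c_i-1}(qu_i)^mu_i^{c_i-1-m}=q^{C_{i-1}}\qint{c_i}\,u^c.\qedhere
\]
\end{proof}

\begin{proposition}[$q$-Euler formula]\label{prop:euler}
If $f\in\kk[\mathbf{x}]$ is homogeneous of degree $\ell$ and $j\geq0$, then
\begin{equation}\label{eq:euler}
\qint{\ell}\,\theta_j(f)=\sum_{i>j}u_i\,\theta_i(\partial_if)+q^\ell\sum_{1\leq i\leq j}u_i\,\theta_i(\partial_if).
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may take $f=z^c$. By Lemma~\ref{lem:monomial}, the right-hand side is
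\[
\Big(\sum_{C_j\leq m<\ell}q^m+\sum_{\ell\leq m<\ell+C_j}q^m\Big)u^c=\qint{\ell}\,q^{C_j}u^c=\qint{\ell}\,\theta_j(z^c).\qedhere
\]
\end{proof}

\subsection{Iterating the formula}

\begin{theorem}\label{th:general}
If $f\in\kk[\mathbf{x}]$ is homogeneous of degree $\ell$ and $j\geq0$, then
\[
\qfact{\ell}\;\theta_j(f)=\sum_{\ba}q^{\comaj(\ba j)}\,(\partial_\ba f)\,u_\ba,
\]
where $\ba$ runs over all words of length $\ell$ with positive letters, so that $\partial_\ba f\in\kk$.
\end{theorem}

\begin{proof}
We use induction on $\ell$, for all $j$ at once. If $\ell=0$, both sides equal $f$. If $\ell\geq1$, multiply \eqref{eq:euler} by $\qfact{\ell-1}$ and substitute the inductive hypothesis
\[
\qfact{\ell-1}\;\theta_i(\partial_if)=\sum_{\bb}q^{\comaj(\bb i)}\,(\partial_\bb\partial_if)\,u_\bb,
\]
where $\bb$ has length $\ell-1$. The word $\ba=\bb i$ then contributes $(\partial_\ba f)u_\ba$ with weight $q^{\comaj(\ba)}$ if $a_\ell>j$, and with weight $q^{\comaj(\ba)+\ell}$ if $a_\ell\leq j$. In both cases the weight is $q^{\comaj(\ba j)}$.
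\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $j=0$ and $f=\schub{w}$ in Theorem~\ref{th:general}. We have $\comaj(\ba0)=\comaj(\ba)$, and $\partial_\ba\schub{w}$ is given by \eqref{eq:duality}.
\end{proof}

\begin{example}
Let $w=321$, so that $\schub{w}=x_1^2x_2$. Three uses of \eqref{eq:euler} give
\begin{align*}
\qint{3}\,\theta_0(x_1^2x_2)&=u_1\,\theta_1(x_1x_2)+u_2\,\theta_2(x_1^2),\\
\qint{2}\,\theta_1(x_1x_2)&=u_2\,\theta_2(x_1)=qu_1u_2,\\
\qint{2}\,\theta_2(x_1^2)&=q^2u_1\,\theta_1(x_1+x_2)=q^2u_2u_1.
\end{align*}
Hence $\qfact{3}\,\theta_0(\schub{w})=q\,u_1u_2u_1+q^2\,u_2u_1u_2$, in agreement with $\comaj(121)=1$ and $\comaj(212)=2$.
\end{example}

\begin{remark}
When $q=1$, all the $\theta_j$ coincide. Lemma~\ref{lem:monomial} then says that $z_i\,\partial_if$ and $z_i\,\partial f/\partial z_i$ have the same image in $\kly_+$, and \eqref{eq:euler} is the image of Euler's formula $\ell f=\sum_iz_i\,\partial f/\partial z_i$.
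\end{remark}

\begin{remark}
The values $u_i=\qint{i}$ satisfy \eqref{eq:relations}. Under this specialization $\theta_j$ is evaluation at
\[
(x_1,x_2,\dots)=(q,\dots,q^j,1,q^{j+1},\dots).
\]
So the resulting proof of \eqref{eq:qM} consists of moving the entry $1$ through the sequence $(1,q,q^2,\dots)$.
\end{remark}

\section{Other root systems}\label{sec:types}

Let $\Phi$ be a finite crystallographic root system with Weyl group $W$. Number its simple roots $\alpha_1,\dots,\alpha_r$ in any order, let $z_1,\dots,z_r$ be the fundamental weights, and write $\alpha_i=2z_i-\sum_{k\neq i}m_{ik}z_k$. The operators $\partial_i=(1-s_i)/\alpha_i$ act on $\mathbb{Q}[z_1,\dots,z_r]$. By \cite{BGG73}, the Schubert class of $w\in W$ is represented by a homogeneous polynomial $P_w$ of degree $\ell(w)$, and every such representative satisfies \eqref{eq:duality}.

Assume that $\kk$ contains $\mathbb{Q}$. Let $\kly_\Phi$ be the commutative $\kk$-algebra with generators $u_1,\dots,u_r$ and relations
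\begin{equation}\label{eq:relations_Phi}
(q+1)u_i^2=q\sum_{k<i}m_{ik}u_iu_k+\sum_{k>i}m_{ik}u_iu_k\qquad(1\leq i\leq r).
\end{equation}

\begin{corollary}\label{cor:types}
If $w\in W$ has length $\ell$, then in $\kly_\Phi$ we have
\[
\qfact{\ell}\;P_w(u_1,\dots,u_r)=\sum_{\ba\in\Red(w)}q^{\comaj(\ba)}u_\ba.
\]
\end{corollary}

\begin{proof}
The reflection $s_i$ fixes $z_k$ for $k\neq i$ and sends $z_i$ to $z_i'=z_i-\alpha_i$, so \eqref{eq:dd} holds. Define $\theta_j:\kk[z_1,\dots,z_r]\to\kly_\Phi$ as in Definition~\ref{def:theta}. Then \eqref{eq:relations_Phi} is \eqref{eq:key}. The proof of Theorem~\ref{th:general} used only these two equations, so that theorem holds here with letters in $\{1,\dots,r\}$. Take $j=0$ and $f=P_w$.
\end{proof}

For $q=1$ this is Klyachko's formula in type $\Phi$. Analogues of the numerical identity \eqref{eq:qM} in types $B$, $C$ and $D$ were found by Marberg and Pawlowski \cite{MP20}, using nilCoxeter algebras.

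\section{$q$-divided symmetrization}\label{sec:qDS}

In this section $\kk$, $q$ and $n$ are as in Theorem~\ref{th:top}. In particular $\qint{m}\neq0$ for $m\geq1$.

\subsection{Definition and two evaluations}

For $g\in\kk[x_1,\dots,x_n]$, let
\[
\partial_{w_o}g=\frac{\sum_{\sigma\in\sgrp_n}\mathrm{sgn}(\sigma)\,\sigma g}{\prod_{a<b}(x_a-x_b)}.
\]
The $q$-divided symmetrization of $f\in\kk[x_1,\dots,x_n]$, introduced in \cite[\S 4.1]{NT21}, is
\[
\ds{f}_n^q=\partial_{w_o}(f\,\Pi_n),\qquad\text{where}\quad\Pi_n=\prod_{\substack{1\leq a<b\leq n\\ b\neq a+1}}(qx_a-x_b).
\]
Another expression for it, in terms of quasisymmetric divided differences, is given in \cite{NST24b}. If $f$ is homogeneous of degree $n-1$, then $f\,\Pi_n$ has degree $\binom n2$ and $\ds{f}_n^q\in\kk$. Terms of lower degree contribute to neither side of Theorem~\ref{th:top}, so we consider only such $f$.

Let $\rho_n:\kk[x_1,\dots,x_n]\to\kly_n$ be the surjection induced by $\theta_0$. By \eqref{eq:relations}, its kernel is generated by
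\[
g_i=z_i(qx_i-x_{i+1})\quad(1\leq i<n)\qquad\text{and}\qquad g_n=z_n.
\]

\begin{lemma}\label{lem:vanish}
If $f\in\ker\rho_n$ is homogeneous of degree $n-1$, then $\ds{f}_n^q=0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a multiple of some $g_i$, with $1\leq i\leq n$. Then $f\,\Pi_n=Gh$, where
\[
G=z_i\prod_{a\leq i<b}(qx_a-x_b)
\]
is invariant under $H=\sgrp_i\times\sgrp_{n-i}$, and $h$ is a polynomial of degree $\binom n2-i(n-i)-1=\binom i2+\binom{n-i}2-1$. The antisymmetrization of $h$ over $H$ is divisible by a product of two Vandermonde determinants, of total degree $\binom i2+\binom{n-i}2$. It is therefore zero. Hence the antisymmetrization of $Gh$ over $H$ is zero, and so is the one over $\sgrp_n$.
\end{proof}

\begin{lemma}\label{lem:normal}
We have $\ds{x_1^{n-1}}_n^q=1$.
\end{lemma}

\begin{proof}
A monomial of degree $\binom n2$ is killed by $\partial_{w_o}$ unless its exponents are a rearrangement of $(n-1,\dots,1,0)$. In that case it is sent to the sign of the rearrangement. So a term in the expansion of $\Pi_n$ contributes only if it omits $x_1$ and gives $x_2,\dots,x_n$ the exponents $0,\dots,n-2$ in some order.

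The variable $x_n$ occurs in $n-2$ factors of $\Pi_n$, while each of $x_2,\dots,x_{n-1}$ occurs in only $n-3$. We must therefore select $-x_n$ from every factor containing it. The other factors form $\Pi_{n-1}$, and the argument repeats. The only contributing term is thus $\prod_{b=2}^n(-x_b)^{b-2}$. Its sign is $(-1)^{\binom{n-1}2}$, which is also the sign of the rearrangement $(n-1,0,1,\dots,n-2)$.
\end{proof}

\subsection{The top coefficient}

The next statement is the spanning half of the basis theorem in \cite[\S 3]{NT21}. We include a proof.

\begin{lemma}\label{lem:span}
The monomials $u_I=\prod_{i\in I}u_i$ with $I\subseteq\{1,\dots,n-1\}$ span $\kly_n$.
\end{lemma}

\begin{proof}
It suffices to show that $u_Iu_i$ lies in their span when $i\in I$. Let $[a,b]$ be the maximal interval of $I$ containing $i$, and put $v_k=u_k-u_{k-1}$. By \eqref{eq:relations} we have $u_Iv_{k+1}=q\,u_Iv_k$ for $a\leq k\leq b$. Hence
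\[
u_I(u_k-u_{a-1})=\qint{k-a+1}\,u_Iv_a\qquad(a\leq k\leq b+1).
\]
Comparing $k=i$ with $k=b+1$ expresses $u_Iu_i$ as a linear combination of $u_Iu_{a-1}$ and $u_Iu_{b+1}$. Each of these is squarefree or zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:top}]
By Lemma~\ref{lem:vanish}, $\ds{\cdot}_n^q$ induces a linear form on the degree $n-1$ component of $\kly_n$. By Lemma~\ref{lem:span}, this component is spanned by $u_1\cdots u_{n-1}$.

The monomial $x_1^{n-1}$ is the Schubert polynomial of $s_{n-1}\cdots s_2s_1$, whose only reduced word has no ascent. Theorem~\ref{th:main} therefore gives
\[
\qfact{n-1}\,u_1^{n-1}=u_1\cdots u_{n-1}.
\]
By Lemma~\ref{lem:normal}, the form takes the value $\qfact{n-1}\neq0$ on $u_1\cdots u_{n-1}$. So this element is nonzero, and $\ds{f}_n^q=\qfact{n-1}\,\Top_n(f)$.
\end{proof}

\end{document}
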